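\documentclass[12pt,letterpaper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\renewcommand\AA{{\mathcal A}}
\newcommand\BB{{\mathcal B}}
\newcommand\FF{{\mathcal F}}
\newcommand\KK{{\mathcal K}}
\newcommand\VV{{\mathcal V}}
\newcommand\BBB{{\mathbb B}}
\newcommand\CCC{{\mathbb C}}
\newcommand\DDD{{\mathbb D}}
\newcommand\NNN{{\mathbb N}}
\newcommand\PPP{{\mathbb P}}
\newcommand\QQQ{{\mathbb Q}}
\newcommand\cccc{{\mathfrak c}}
\newcommand\covM{\mathrm{cov}({\mathcal M})}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\onto{\twoheadrightarrow}
\newcommand\diam{\mathrm{diam}}
\newcommand\supt{\mathrm{supt}}
\newcommand\lh{\mathrm{lh}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\cat{^{\mathord{\frown}}}
\newcommand\iv{^{-1}}

\newenvironment{itemizz}{\begin{itemize}\setlength{\itemsep}{-1mm}}{\end{itemize}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
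\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\textbf{Proof.}}{\hfill$\square$\medskip}
\newenvironment{proofof}[1]{\medskip\textbf{Proof of #1.}}{\hfill$\square$\medskip}

\begin{document}

\title{Infinite Products of Ordered Spaces\\ and Function Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kunen proved that a compact subspace of a product of three linearly
ordered spaces has the \emph{Complex Stone-Weierstrass Property} (CSWP)
iff it contains no Cantor set. We replace ``three'' by ``countably
many'', and in fact by any cardinal below $\covM$. The statement is
false for $2^{\aleph_0}$ factors, so under Martin's Axiom this is the
exact range. The same criterion holds for continuous images of Rosenthal
compacta and, under PFA, for all compacta of countable tightness. We also
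show that the removable spaces are exactly the totally disconnected
spaces with the CSWP, and that no compactum which maps onto
$[0,1]^{\omega_1}$ has the CSWP.
\end{abstract}

\section{Introduction}
\label{sec-intro}
Throughout, spaces are Hausdorff, maps between spaces are continuous,
and $\onto$ marks a surjection. We write $I=[0,1]$ and
$\cccc=2^{\aleph_0}$, and $w(X)$ is the weight of $X$. A \emph{perfect}
set is a non-empty closed set without isolated points, and a
\emph{Cantor subset} is a subspace homeomorphic to $2^\omega$.
A \emph{LOTS} is a linear order with its order topology.

\begin{definition}
A \emph{uniform algebra} on a compact space $X$ is a closed subalgebra of
$C(X)=C(X,\CCC)$ which contains the constants and separates points.
$X$ has the \emph{Complex Stone-Weierstrass Property (CSWP)} iff $C(X)$
is the only uniform algebra on $X$.
\end{definition}

The CSWP passes to closed subspaces. The problem of deciding which
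compacta have it goes back to W.~Rudin \cite{RUD1,RUD2}:

\begin{theorem}[Rudin]
\label{thm-rudin}
A compactum with a Cantor subset fails the CSWP, and a scattered
compactum has the CSWP.
\end{theorem}

So, among metric compacta, a Cantor subset is the only obstruction.
This is not so in general, since $\beta\NNN$ fails the CSWP by work of
Hoffman and Singer \cite{HS}. Kunen \cite{KU1} showed that it is again
the only obstruction for a compact LOTS, and Hart and Kunen \cite{HK1}
did the same for the product of a compact LOTS with a scattered compactum.
The strongest result of this kind that we know of is in \cite{KU2}:

\begin{theorem}[Kunen]
A compact subspace of a product of three LOTSes has the CSWP iff it has
no Cantor subset.
\end{theorem}

That paper also proves the CSWP for the finite powers of the double arrow
space. It leaves open the case of four LOTSes, and shows by an example
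that its method does not reach that case.

Let $\covM$ be the least number of meager sets needed to cover the real
line. Then $\aleph_1\le\covM\le\cccc$, and Martin's Axiom (MA) implies
$\covM=\cccc$. Our main result is:

\begin{theorem}
\label{thm-main}
Let $\kappa<\covM$; in particular, $\kappa$ may be any finite number or
$\aleph_0$. If $X$ is a compact subspace of
$\prod_{\alpha<\kappa}L_\alpha$, where each $L_\alpha$ is a LOTS, then
$X$ has the CSWP iff $X$ has no Cantor subset.
\end{theorem}

The conclusion is false for $\kappa=\cccc$, because $\beta\NNN$ embeds in
$2^\cccc$. Thus, under MA or the Continuum Hypothesis (CH), it holds
exactly when $\kappa<\cccc$. One cannot replace $\covM$ by $\cccc$ in ZFC
(Example \ref{ex-random}).

The countable case of Theorem \ref{thm-main} needs no set theory, and is
completed in Section \ref{sec-remov}. The general case is derived in
Section \ref{sec-unc} from a result which does not mention orders. Call a
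map \emph{scattered-to-one} iff all its fibers are scattered.

\begin{theorem}
\label{thm-scat}
Assume that $X,Y$ are compact, $w(Y)<\covM$, and $\pi:X\to Y$ is
scattered-to-one. Then $X$ has the CSWP iff $X$ has no Cantor subset.
\end{theorem}

This is new already for metric $Y$, where \cite{HK1,KU2} require further
hypotheses on $\pi$, such as $3$--tightness. For non-metric $Y$, the proof
treats separately the spaces which map onto $I^{\omega_1}$. In Section
\ref{sec-large} we show that such a map is itself an obstruction to the
CSWP, which generalizes the result on $\beta\NNN$:

\begin{theorem}
\label{thm-large}
Every compactum which maps onto $I^{\omega_1}$ fails the CSWP.
\end{theorem}

The \emph{removable} spaces of \cite{HK1} (Definition \ref{def-remov}) are
totally disconnected and have the CSWP. The converse, left open in
\cite[\S6]{KU2}, is proved in Section \ref{sec-remov}:

\begin{theorem}
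\label{thm-remov}
A compactum is removable iff it is totally disconnected and has the CSWP.
\end{theorem}

Section \ref{sec-forcing} extends the countable case of Theorem
\ref{thm-main} in another direction. A \emph{Rosenthal compactum} is a
pointwise compact set of real-valued Baire class~1 functions on a Polish
space.

\begin{theorem}
\label{thm-more}
In each of the following cases, the compact space $X$ has the CSWP iff it
has no Cantor subset:
\begin{itemizz}
\item[1.] $X$ is a continuous image of a Rosenthal compactum.
\item[2.] $X$ is a continuous image of a compact subspace of a countable
product of LOTSes.
\item[3.] $X$ has countable tightness, and the Proper Forcing Axiom (PFA)
holds.
\end{itemizz}
\end{theorem}

Some axiom is needed in (3): under CH, there is a first countable
compactum which has no Cantor subset and fails the CSWP
\cite[Theorem 5.4]{HK3}; see also \cite{HK2}.

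The arguments of \cite{KU1,HK1,KU2} construct idempotents in a given
algebra. We proceed differently, and regard a closed set on which the
algebra has no idempotents as a kind of continuum. Every non-empty open
subset of a non-degenerate continuum contains another one. Section
\ref{sec-bump} uses Rossi's local maximum modulus principle to prove the
same for our sets, provided that there are no Cantor subsets. From then
on, the proofs of the CSWP are topological. They build on arguments given
for ordinary continua in \cite[Lemma 3.25]{KU2} and \cite[\S3]{HK3}.

\section{Hulls and Boundaries}
\label{sec-hull}
Let $\AA$ be a uniform algebra on $X$, with maximal ideal space $M$.
We regard $X$ as a subset of $M$ and the elements of $\AA$ as functions
on $M$.

\begin{definition}
Let $K\subseteq M$ be closed and non-empty. Then
$\|f\|_K=\max_K|f|$, and $\AA_K$ is the closure of $\AA\res K$ in $C(K)$.
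The \emph{hull} of $K$ is
\[
\widehat K=\{m\in M:\forall f\in\AA\;[\,|f(m)|\le\|f\|_K\,]\}\ \ .
\]
$\Gamma(K)$ is the \emph{\v Silov boundary} of $\AA_K$, that is, the least
closed $H\subseteq K$ with $\|f\|_H=\|f\|_K$ for all $f\in\AA$.
$K$ is \emph{$\AA$--connected} iff $\AA_K$ has no idempotents other than
$0$ and $1$.
\end{definition}

The sets $\Gamma(K)\subseteq K\subseteq\widehat K$ give the same norm to
each $f\in\AA$. So they have the same hull and the same \v Silov boundary,
and their three algebras are isomorphic by restriction. We need the
following classical results, all found in Chapters II and III of
\cite{GAM}.

\begin{theorem}
\label{thm-facts}
Let $K\subseteq M$ be closed and non-empty.
\begin{itemizz}
\item[1.] $\widehat K$ is the maximal ideal space of $\AA_K$.
\item[2.] For each $m\in\widehat K$, there is a Radon probability measure
$\nu$ on $\Gamma(K)$ such that $f(m)=\int f\,d\nu$ for all $f\in\AA$.
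\item[3.] \textup{(\v Silov)} The characteristic function of each
relatively clopen subset of $\widehat K$ lies in $\AA_{\widehat K}$.
Hence $K$ is $\AA$--connected iff $\widehat K$ is connected.
\item[4.] \textup{(Rossi \cite{ROS})} If $K=\widehat K$, and $U$ is a
non-empty relatively open subset of $K$ with relative boundary
$\partial U$, then each $f\in\AA$ attains its maximum modulus over
$\overline U$ on $(\Gamma(K)\cap U)\cup\partial U$.
\end{itemizz}
\end{theorem}

The link with the CSWP is \cite[Lemma 3.5]{KU1}, which also follows from
Bishop's antisymmetric decomposition:

\begin{lemma}
\label{lemma-ntip}
If a compactum fails the CSWP, then one of its perfect subsets carries a
uniform algebra with no idempotents other than $0$ and $1$.
\end{lemma}

If non-empty closed sets $K_i\subseteq M$ are directed downward, with
intersection $K$, then compactness gives
\[
\|f\|_K=\inf\nolimits_i\|f\|_{K_i}\qquad(f\in\AA)\ \ .\tag{$*$}
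\]

\begin{lemma}
\label{lemma-int}
The intersection of a decreasing sequence of $\AA$--connected sets is
$\AA$--connected.
\end{lemma}
\begin{proof}
By $(*)$, its hull is the intersection of their hulls, which form a
decreasing sequence of compact connected sets.
\end{proof}

\begin{lemma}
\label{lemma-perfect}
If $K$ is $\AA$--connected and $|K|>1$, then $\Gamma(K)$ is perfect.
\end{lemma}
\begin{proof}
$\Gamma(K)$ is not a singleton, since $\AA_K\ne\CCC$. If $p$ were isolated
in $\Gamma(K)$, then the minimality of $\Gamma(K)$ would give a
$\psi\in\AA$ with $\psi(p)=1>\|\psi\|_{\Gamma(K)\setminus\{p\}}$. The
powers of $\psi$ would converge to a non-trivial idempotent of
$\AA_{\Gamma(K)}\cong\AA_K$.
\end{proof}

\section{Bumping Families}
\label{sec-bump}

\begin{definition}
A \emph{Cantor tree} in a compact space is a family
$\{F_s:s\in2^{<\omega}\}$ of non-empty closed sets such that
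$F_{s\cat0}$ and $F_{s\cat1}$ are disjoint subsets of $F_s$ for each $s$.
For $t\in2^\omega$, we put $F_t=\bigcap_nF_{t\res n}$.
\end{definition}

The union of the $F_t$ is closed, and it maps onto $2^\omega$ with fibers
$F_t$. So a compactum containing a Cantor tree is not scattered, and if all
the $F_t$ are singletons, then their union is a Cantor set.

Keep $\AA,X,M$ as in Section \ref{sec-hull}. We want to find small
$\AA$--connected subsets of $X$. It is easy to cut small continua out of
$M$, but the cut creates new \v Silov boundary points, which need not lie
in $X$. So we shall cut infinitely often, in such a way that the
contribution of the new boundary tends to $0$.

\begin{definition}
$\Gamma^\circ(K)$ is the interior of $\Gamma(K)\cap X$ relative to
$\Gamma(K)$. A \emph{patch} is a closed connected $K\subseteq M$ such that
$|K|>1$, $K=\widehat K$, and $\Gamma^\circ(K)\ne\emptyset$.
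\end{definition}

If $K$ is a patch, then $\Gamma^\circ(K)$ is infinite by Lemma
\ref{lemma-perfect}.

\begin{lemma}
\label{lemma-patch}
Assume that $K$ is a patch, $W$ is an open subset of $M$ which meets
$\Gamma^\circ(K)$, and $0<\varepsilon<1$. Then there is a patch
$K'\subseteq K\cap W$ such that
\[
\|f\|_{K'}\le\|f\|_{K\cap X}+\varepsilon\|f\|_X\qquad(f\in\AA)\ \ .
\]
\end{lemma}
\begin{proof}
Shrink $W$ so that $\emptyset\ne W\cap\Gamma(K)\subseteq X$ and
$K\not\subseteq W$. The closed set $K\setminus W$ does not contain
$\Gamma(K)$, so $\|\psi\|_{K\setminus W}<\|\psi\|_K$ for some
$\psi\in\AA$. After multiplying by a constant and taking a power, we have
a $p\in K$ with
\[
\psi(p)=\|\psi\|_K=1\ ,\qquad\|\psi\|_{K\setminus W}\le1/2\ \ .
\]
Let $r=1-\varepsilon/2$, and put
\[
N=\{m\in K:\Re\psi(m)\ge r\}\ ,\qquad R=\{m\in K:\Re\psi(m)=r\}\ \ .
\]
Then $N\subseteq K\cap W$, so $N\ne K$. Also $\widehat N=N$, as one sees
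from $\widehat K=K$ and the function $e^{-\psi}$. Let $K'$ be the
component of $p$ in $N$. By Theorem \ref{thm-facts}(3), the hull of $K'$
is a connected subset of $N$, so it equals $K'$.

Now $K'$ is the intersection of the relatively clopen $D\subseteq N$ which
contain $p$. For each such $D$, the set $D\setminus R$ is open in $K$, and
its boundary in $K$ lies in $D\cap R$. This has two consequences. First,
$D$ meets $R$, because $K$ is connected. Hence $K'$ meets $R$, and so
$|K'|>1$. Second, if $T=\Gamma(K)\cup R$, then Theorem
\ref{thm-facts}(4) gives $\|f\|_D=\|f\|_{D\cap T}$ for all $f\in\AA$. By
$(*)$, $\|f\|_{K'}=\|f\|_{K'\cap T}$, so that $\Gamma(K')\subseteq T$.
Therefore
\[
\Gamma(K')\setminus R\ \subseteq\ \Gamma(K)\cap W\ \subseteq\ X\ \ .
\]
The set on the left is relatively open in $\Gamma(K')$. It is non-empty,
since $|e^\psi|$ equals $e$ at $p$ and $e^r<e$ on $R$. Thus $K'$ is a
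patch.

Finally, fix $m\in K'$, and let $\nu$ be a probability measure on
$\Gamma(K)$ which represents $m$. Then
$r\le\int\Re\psi\,d\nu\le1-\frac12\,\nu(\Gamma(K)\setminus W)$, so
$\nu(\Gamma(K)\setminus W)\le\varepsilon$. The rest of $\nu$ lives on
$\Gamma(K)\cap W\subseteq K\cap X$, and integrating $f$ gives the
required bound on $|f(m)|$.
\end{proof}

\begin{lemma}
\label{lemma-local}
Assume that $X$ is $\AA$--connected, $|X|>1$, and $U$ is an open subset of
$X$ which meets $\Gamma(X)$. Then $U$ contains either a Cantor set or an
$\AA$--connected set with more than one point.
\end{lemma}
\begin{proof}
$M$ is a patch, and $\Gamma^\circ(M)=\Gamma(X)$. By Lemma
\ref{lemma-patch}, there is a patch $K_{(\,)}$ with
$K_{(\,)}\cap X\subseteq U$. Given a patch $K_s$, choose two disjoint open
sets which meet $\Gamma^\circ(K_s)$, and apply the lemma to each. We get
disjoint patches $K_{s\cat0},K_{s\cat1}\subseteq K_s$ with
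\[
\|f\|_{K_{s\cat i}}\le\|f\|_{K_s\cap X}+2^{-\lh(s)-1}\|f\|_X
\qquad(f\in\AA,\ i=0,1)\ \ .
\]
Every patch meets $X$, so the sets $F_s=K_s\cap X\subseteq U$ form a
Cantor tree. Fix $t\in2^\omega$. Letting $s$ run along $t$ and using
$(*)$, we obtain $\|f\|_{K_t}\le\|f\|_{F_t}$ for all $f\in\AA$. Since
$F_t\subseteq K_t$, restriction is an isomorphism from $\AA_{K_t}$ onto
$\AA_{F_t}$. But $K_t$ is connected, so $F_t$ is $\AA$--connected. Either
some $F_t$ has more than one point, or their union is a Cantor set.
\end{proof}

We now record the topological content of this lemma. The name refers to
the boundary bumping theorem for continua. Condition (2) corresponds to the
weak Cantor tree property of \cite{HK3}.

\begin{definition}
\label{def-bump}
A \emph{bumping family} in a compact space is a non-empty family $\KK$ of
perfect sets such that:
\begin{itemizz}
\item[1.] Each non-empty relatively open subset of a member of $\KK$
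contains a member of $\KK$.
\item[2.] For each Cantor tree $\{F_s:s\in2^{<\omega}\}\subseteq\KK$,
there is a $t\in2^\omega$ such that $F_t$ contains a member of $\KK$.
\end{itemizz}
\end{definition}

By (1), each member of $\KK$ contains two disjoint members.

\begin{theorem}
\label{thm-bump}
Let $X$ be a compactum with no Cantor subset. If $X$ fails the CSWP or is
not totally disconnected, then there is a bumping family $\KK$ in $X$.
Moreover, $\KK$ can be chosen so that each of its members fails the CSWP
or is connected.
\end{theorem}
\begin{proof}
Some perfect $X'\subseteq X$ carries a uniform algebra $\AA$ with no
non-trivial idempotents: use Lemma \ref{lemma-ntip}, or let $X'$ be a
non-degenerate component and $\AA=C(X')$. Let
\[
\KK=\{\Gamma(F):F\subseteq X'\text{ is $\AA$--connected and }|F|>1\}\ \ .
\]
Each $H\in\KK$ is perfect (Lemma \ref{lemma-perfect}), is
$\AA$--connected, and equals $\Gamma(H)$. So (1) of Definition
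\ref{def-bump} follows from Lemma \ref{lemma-local}, applied to the algebra
$\AA_H$ on $H$. For (2), some $F_t$ has more than one point, because $X$
has no Cantor subset. This $F_t$ is $\AA$--connected by Lemma
\ref{lemma-int}, so $\Gamma(F_t)\in\KK$. Finally, if $H\in\KK$ has the
CSWP, then $\AA_H=C(H)$, so $H$ is connected.
\end{proof}

\section{Removable Spaces and Countable Products}
\label{sec-remov}
The next definition is from \cite{HK1}.

\begin{definition}
\label{def-remov}
A compactum $K$ is \emph{removable} iff the following holds. Whenever
$\AA$ is a uniform algebra on a compactum $X$, $\AA$ has no non-trivial
idempotents, and $U$ is a proper open subset of $X$ whose closure embeds
in $K$, the \v Silov boundary of $\AA$ is disjoint from $U$.
\end{definition}

\begin{proofof}{Theorem \ref{thm-remov}}
The $\rightarrow$ direction is in \cite[\S2]{HK1}. Now let $K$ be totally
disconnected and have the CSWP, fix $X,U,\AA$ as in the definition, and
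suppose that $U$ meets $\Gamma(X)$. Then $|X|>1$. By Theorem
\ref{thm-rudin}, $U$ has no Cantor subset, so Lemma \ref{lemma-local} gives
an $\AA$--connected $F\subseteq U$ with $|F|>1$. As $F$ embeds in $K$, it
is disconnected and $\AA_F=C(F)$. So $\AA_F$ has a non-trivial idempotent,
a contradiction.
\end{proofof}

Since removability is a local property (see \cite[\S6]{KU2}), we get:

\begin{corollary}
\label{cor-local}
A totally disconnected compactum has the CSWP iff each of its points has a
closed neighborhood with the CSWP.
\end{corollary}

\begin{theorem}
\label{thm-metric}
Assume that $X$ is compact and has no Cantor subset, $Y$ is metric, and
all fibers of $\pi:X\to Y$ are removable. Then $X$ is removable.
\end{theorem}
\begin{proof}
If not, then by Theorems \ref{thm-remov} and \ref{thm-bump}, there is a
bumping family $\KK$ in $X$ none of whose members is removable. Using
Definition \ref{def-bump}(1), build a Cantor tree in $\KK$ with
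$\diam(\pi(F_s))\le2^{-\lh(s)}$. Each $F_t$ lies in a fiber of $\pi$, so
all its closed subsets are removable. This contradicts Definition
\ref{def-bump}(2).
\end{proof}

For $S\subseteq(0,1)$, let $I_S=(I\times\{0\})\cup(S\times\{1\})$,
ordered lexicographically. This is a compact LOTS, and its projection onto
$I$ is at most two-to-one. The \emph{double arrow space} is $I_{(0,1)}$;
it maps onto every $I_S$.

\begin{corollary}
\label{cor-countable}
A closed subspace of $\prod_{n<\omega}I_{S_n}$ with no Cantor subset is
removable.
\end{corollary}
\begin{proof}
Project the subspace into $I^\omega$. Each fiber embeds in $2^\omega$ and
has no Cantor subset, so it is scattered, and hence removable. Apply
Theorem \ref{thm-metric}.
\end{proof}

To pass to arbitrary LOTSes we use Kunen's reduction
\cite[Lemma 4.9]{KU2}, stated here so as to allow continuous images.

\begin{lemma}
\label{lemma-reduce}
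Let $Z$ be a compact subspace of a product of $\kappa$ LOTSes, and assume
that $\rho:Z\onto X$ and $X$ fails the CSWP. Then there is a closed
$Z'\subseteq Z$ such that $\rho(Z')$ fails the CSWP and $Z'$ embeds in a
product $\prod_{\alpha<\kappa}I_{S_\alpha}$.
\end{lemma}
\begin{proof}
Let $\mu\ne0$ be a complex Radon measure which annihilates some uniform
algebra on $X$. Then $\supt(\mu)$ fails the CSWP. Lift $|\mu|$ to a
positive Radon measure on $Z$, and let $Z'$ be its support, so that
$\rho(Z')=\supt(\mu)$. Each coordinate projection of $Z'$ is a compact LOTS
which is the support of a measure. It is therefore separable (see
\cite[\S5]{KU1}), and so embeds in some $I_S$ by \cite[Lemma 2.5]{KU2}.
\end{proof}

Theorem \ref{thm-rudin}, Lemma \ref{lemma-reduce} (with $\rho$ the
identity), and Corollary \ref{cor-countable} prove Theorem \ref{thm-main}
for all $\kappa\le\aleph_0$.

\section{Large Spaces}
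\label{sec-large}

\begin{definition}
A compactum is \emph{large} iff it maps onto $I^{\omega_1}$.
\end{definition}

Let $E=2^\omega$. Since $E^{\omega_1}$ both embeds in and maps onto
$I^{\omega_1}$, the Tietze Theorem shows that a compactum is large iff it
has a closed subset $F$ with a map $\varphi:F\onto E^{\omega_1}$. By Zorn's
Lemma, we can shrink $F$ so that $\varphi$ is \emph{irreducible}; that is,
no proper closed subset of $F$ is mapped onto $E^{\omega_1}$.

Given such an irreducible $\varphi$, we use the following notation and
standard facts (see \cite[Chapter 6]{PW} for irreducible maps). Let
$\varphi_\alpha:F\to E$ be the coordinates of $\varphi$, and let $\BBB$ be
the regular open algebra of $F$. Then
$R\mapsto R^*=\mathrm{int}\,\overline{\varphi\iv(R)}$ is an isomorphism
from the regular open algebra of $E^{\omega_1}$ onto $\BBB$. For
$\alpha<\omega_1$, let $\BBB_\alpha$ consist of the $R^*$ for which $R$
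depends only on the coordinates below $\alpha$. The $\BBB_\alpha$ form an
increasing chain of complete subalgebras of $\BBB$. Their union is $\BBB$,
because each regular open subset of $E^{\omega_1}$ depends on countably
many coordinates.

Let $\Sigma$ be the Stone space of $\BBB$. There is a map
$\lambda:\Sigma\onto F$ given by
$\{\lambda(u)\}=\bigcap_{c\in u}\overline c$, and every regular open
neighborhood of $\lambda(u)$ belongs to the ultrafilter $u$.

The algebra in the next proof is modelled on the generalized analytic
functions on a torus whose dual group is ordered lexicographically
(compare \cite{HL}).

\begin{proofof}{Theorem \ref{thm-large}}
It is enough to show that $F$, as above, fails the CSWP. By Theorem
\ref{thm-rudin}, there is a uniform algebra $\BB\ne C(E)$ on $E$. Since
$\BB$ does not contain all the idempotents of $C(E)$, Theorem
\ref{thm-facts}(3) shows that $E$ is not its whole maximal ideal space. So
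$\BB$ has a maximal ideal $J$ whose members have no common zero in $E$. By
Theorem \ref{thm-facts}(2), there is a probability measure $\nu$ on $E$
with $\int h\,d\nu=0$ for all $h\in J$.

We construct a finitely additive probability measure $\mu$ on $\BBB$ with
\[
\mu(c\cap\varphi_\alpha\iv(D))=\mu(c)\,\nu(D)\qquad
(\alpha<\omega_1,\ c\in\BBB_\alpha,\ D\subseteq E\text{ clopen})\ \ .
\]
Recall that a finitely additive probability measure on a subalgebra always
extends to the whole algebra. Suppose that $\mu$ has been defined on
$\BBB_\alpha$. The sets $\varphi_\alpha\iv(D)$ lie in $\BBB_{\alpha+1}$,
and each non-empty one meets each non-empty $c\in\BBB_\alpha$. So the
displayed formula defines a product measure on the algebra generated by
these sets and $\BBB_\alpha$, and we extend it to $\BBB_{\alpha+1}$. At a
limit $\gamma$, extend $\mu$ from $\bigcup_{\alpha<\gamma}\BBB_\alpha$ to
$\BBB_\gamma$.

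View $\mu$ as a Radon measure on $\Sigma$, and let
$\Lambda(f)=\int f\circ\lambda\,d\mu$ for $f\in C(F)$. Let $C_\alpha$ be
the set of $g\in C(F)$ such that $g\circ\lambda$ is a uniform limit of
$\BBB_\alpha$--simple functions on $\Sigma$. The $C_\alpha$ form an
increasing chain of subalgebras with union $C(F)$. For $h\in C(E)$ and
$g\in C_\alpha$, we have $h\circ\varphi_\alpha\in C_{\alpha+1}$ and
\[
\Lambda\big(g\cdot(h\circ\varphi_\alpha)\big)=\Lambda(g)\int h\,d\nu\ \ .
\]

Let $\AA_0$ be the linear span of the functions
$g\cdot(h\circ\varphi_\alpha)$, for $\alpha<\omega_1$, $g\in C_\alpha$, and
$h\in J$. The product of two such functions, with indices
$\alpha\le\beta$, is another one, with index $\beta$. So $\AA=\CCC+\AA_0$
is an algebra. Since $\Lambda$ vanishes on $\AA_0$, it is multiplicative
on $\AA$.

$\AA$ separates points: given $x\ne x'$, choose $\alpha$ and
$g\in C_\alpha$ with $g(x)=1$ and $g(x')=0$, and then choose $h\in J$ with
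$h(\varphi_\alpha(x))\ne0$. If $\AA$ were dense in $C(F)$, then $\Lambda$
would be evaluation at some point $x$. But then $\varphi_0(x)$ would be a
common zero of $J$.
\end{proofof}

The first step of the next proof adapts the tight maps of \cite{KU2}, with
``large'' in place of ``non-scattered''.

\begin{lemma}
\label{lemma-weight}
Assume that $X$ is compact, $\pi:X\onto Y$ is scattered-to-one, and $Y$ is
large. Then $X$ has a large closed subspace $F$ with $w(F)\le w(Y)$.
\end{lemma}
\begin{proof}
We first find a closed $F\subseteq X$ such that $\pi(F)$ is large and
\[
\pi(G)\cap\pi(G')\text{ is not large whenever $G,G'\subseteq F$ are closed
and disjoint.}\tag{\dag}
\]
Suppose that there is none. List $2^{<\omega}$ as $s_0,s_1,\ldots$ in order
of length, and start with $G_{(\,)}=X$ and $Q_0=Y$. At stage $n$ we have a
large closed $Q_n\subseteq Y$, which is contained in $\pi(G_s)$ for every
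$G_s$ defined so far. Since $(\dag)$ fails for $G_{s_n}\cap\pi\iv(Q_n)$,
this set has disjoint closed subsets $G_{s_n\cat0},G_{s_n\cat1}$ such that
$Q_{n+1}:=\pi(G_{s_n\cat0})\cap\pi(G_{s_n\cat1})$ is large. Now fix
$y\in\bigcap_nQ_n$. The sets $G_s\cap\pi\iv\{y\}$ form a Cantor tree in a
scattered space, which is impossible.

Take $F$ as above and a map $\theta$ from a closed subset of $\pi(F)$ onto
$E^{\omega_1}$. Shrinking $F$, which preserves $(\dag)$, we may assume that
$\varphi=\theta\circ\pi$ is defined on $F$ and maps it irreducibly onto
$E^{\omega_1}$. From now on, $\pi$ means $\pi\res F$. For $u\in\Sigma$ and
$\alpha<\omega_1$, let
\[
G(u,\alpha)=\bigcap\{\overline c:c\in u\cap\BBB_\alpha\}\ \ .
\]
The map $x\mapsto\varphi(x)\res(\omega_1\setminus\alpha)$ takes each of
these $\overline c$ onto $E^{\omega_1\setminus\alpha}$, so by compactness
it does the same to $G(u,\alpha)$. As this map factors through $\pi$, the
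set $\pi(G(u,\alpha))$ is large.

Let $\VV$ be a base for $Y$ of size $w(Y)$; note that $w(Y)\ge\aleph_1$.
For $V\in\VV$ and $\alpha<\omega_1$, let $b_{V,\alpha}$ be the least element
of $\BBB_\alpha$ containing $\pi\iv(V)$. Then an element of $\BBB_\alpha$
meets $\pi\iv(V)$ iff it meets $b_{V,\alpha}$. By compactness,
$\pi(G(u,\alpha))=\bigcap\{\overline{\pi(c)}:c\in u\cap\BBB_\alpha\}$.
Hence
\[
y\in\pi(G(u,\alpha))\quad\text{iff}\quad
\forall V\in\VV\;[\,y\in V\to b_{V,\alpha}\in u\,]\ \ .\tag{\ddag}
\]
Let $\DDD$ be the subalgebra of $\BBB$ generated by all the $b_{V,\alpha}$,
so that $|\DDD|\le w(Y)$.

We claim that $\lambda(u)=\lambda(u')$ whenever $u\cap\DDD=u'\cap\DDD$. If
not, choose regular open neighborhoods of $\lambda(u)$ and $\lambda(u')$
with disjoint closures, and an $\alpha$ such that both lie in
$\BBB_\alpha$. Then $G(u,\alpha)$ and $G(u',\alpha)$ are disjoint. By
$(\ddag)$ they have the same large image under $\pi$, contradicting
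$(\dag)$.

So $\lambda$ factors through the Stone space of $\DDD$, and therefore
$w(F)\le|\DDD|\le w(Y)$.
\end{proof}

\section{Uncountable Products}
\label{sec-unc}
A \emph{local $\pi$--base} at a point $y$ is a family of non-empty open
sets such that each neighborhood of $y$ contains one of them. We quote
three results.

\begin{theorem}
\label{thm-quoted}
\mbox{}
\begin{itemizz}
\item[1.] \textup{(\v Sapirovski\u\i\ \cite{SHA}; see also \cite{JU})}
A non-empty compactum which is not large has a point with a countable
local $\pi$--base.
\item[2.] \textup{(See \cite{BJ})} Given fewer than $\covM$ dense subsets
of a countable poset, there is a filter meeting all of them.
\item[3.] \textup{(Hart and Kunen \cite[Proposition 5.3]{HK3})}
A non-scattered compactum of weight less than $\covM$ has a Cantor subset.
\end{itemizz}
\end{theorem}

\begin{lemma}
\label{lemma-fiber}
Assume that $\KK$ is a bumping family in $X$ and $\pi:X\to Y$, where $Y$
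is compact and not large and $w(Y)<\covM$. Then $\pi$ is constant on some
member of $\KK$.
\end{lemma}
\begin{proof}
Fix a base for $Y$ of size $w(Y)$. A \emph{test} is a pair $e=(V,V')$ of
basic sets with disjoint closures. Say that $F\in\KK$ \emph{passes} $e$ iff
$\pi(F)$ is disjoint from at least one of $V,V'$.

For each $F\in\KK$, the space $\pi(F)$ is not large, so it has a local
$\pi$--base $\{U_n:n\in\omega\}$ at some point $y$. Choose $F^n\in\KK$ with
$F^n\subseteq F\cap\pi\iv(U_n)$. Each test $(V,V')$ is passed by some
$F^n$, since $y$ lies outside $\overline V$ or outside $\overline{V'}$.
Closing off in $\omega$ steps, we get a non-empty countable
$\KK_0\subseteq\KK$ such that for each $F\in\KK_0$, all the $F^n$ are in
$\KK_0$ and $F$ contains two disjoint members of $\KK_0$.

Let $\PPP$ be the set of finite initial parts
$\langle F_s:s\in2^{\le k}\rangle$ of Cantor trees in $\KK_0$, ordered by
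end-extension. Then $\PPP$ is countable. For each test $e$ and each
$n\in\omega$, there are densely many conditions for which $k\ge n$ and
$F_s$ passes $e$ for all $s\in2^k$. By Theorem \ref{thm-quoted}(2), there
is a Cantor tree in $\KK_0$ such that each test is passed by all the sets on
some level. Then $\pi(F_t)$ is a singleton for every $t\in2^\omega$, and
Definition \ref{def-bump}(2) finishes the proof.
\end{proof}

\begin{proofof}{Theorem \ref{thm-scat}}
By Theorem \ref{thm-rudin}, we need only prove the CSWP when $X$ has no
Cantor subset. We may assume that $\pi$ is onto. Large spaces are not
scattered, so Lemma \ref{lemma-weight} and Theorem \ref{thm-quoted}(3) show
that $Y$ is not large. If $X$ failed the CSWP, then Theorem \ref{thm-bump}
and Lemma \ref{lemma-fiber} would give a perfect subset of a fiber
of~$\pi$.
\end{proofof}

\begin{proofof}{Theorem \ref{thm-main}}
Suppose that $X$ has no Cantor subset and fails the CSWP. By Lemma
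\ref{lemma-reduce}, we may assume that
$X\subseteq\prod_{\alpha<\kappa}I_{S_\alpha}$. Let $\pi:X\to I^\kappa$ be
the projection. Each fiber of $\pi$ embeds in $2^\kappa$ and has no Cantor
subset, so it is scattered by Theorem \ref{thm-quoted}(3). Since
$w(I^\kappa)<\covM$, this contradicts Theorem \ref{thm-scat}. The other
direction is Theorem \ref{thm-rudin}.
\end{proofof}

\section{The CSWP and Forcing}
\label{sec-forcing}
We now force with a bumping family, ordered by inclusion. In a generic
extension $V[G]$, a space from $V$ keeps its set of points, and its old open
sets are taken as a base. For the family of infinite subcontinua, the next
lemma is essentially in \cite[\S3]{HK3}, and we follow that proof.

\begin{lemma}
\label{lemma-proper}
Let $\KK$ be a bumping family in $X$. Then $\KK$ is proper and adds no new
$\omega$--sequences of elements of $V$. If $G$ is $\KK$--generic, then every
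compactum of $V$ is countably compact in $V[G]$, and $G$ has the finite
intersection property, but $\bigcap G=\emptyset$.
\end{lemma}
\begin{proof}
Let $N\prec H(\theta)$ be countable, with $\theta$ large and $\KK\in N$, and
fix $F\in\KK\cap N$. Let $D_n$, for $n\in\omega$, list the dense subsets of
$\KK$ in $N$. Build a Cantor tree below $F$ with $F_s\in D_{\lh(s)}\cap N$.
Some $F_t$ contains an $F'\in\KK$, and $F'$ lies below a member of
$D_n\cap N$ for each $n$. This proves that $\KK$ is proper and adds no
$\omega$--sequences. Hence each $\omega$--sequence in an old compactum lies
in $V$, and its cluster points there remain cluster points. Finally, for
each $x\in X$, the set $\{F\in\KK:x\notin F\}$ is dense by Definition
\ref{def-bump}(1).
\end{proof}

The idea of studying a Rosenthal compactum in a generic extension comes from
Todor\v cevi\'c \cite{TO2}.

\begin{proofof}{Theorem \ref{thm-more}(1)(2)}
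For (1), let $R$ be a pointwise compact set of Baire class 1 functions on a
Polish space $P$, and let $\rho:R\onto X$. By Theorems \ref{thm-rudin} and
\ref{thm-bump}, it is enough to show that there is no bumping family $\KK$
in $X$. Suppose that there is one, and let $G$ be $\KK$--generic. No
$\omega$--sequences are added, so in $V[G]$, $P$ is still Polish, and $R$ is
a countably compact set of Baire class 1 functions with the pointwise
topology. By Bourgain, Fremlin, and Talagrand \cite{BFT}, the space of Baire
class 1 functions on a Polish space is angelic; in particular, its countably
compact subsets are compact. So $R$ is compact in $V[G]$. But the closed
sets $\rho\iv(F)$, for $F\in G$, have the finite intersection property and
empty intersection.

For (2), Lemma \ref{lemma-reduce} lets us assume that $X$ is an image of a
closed subspace of $\prod_{n<\omega}I_{S_n}$, and hence of a closed subspace
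of $(I_{(0,1)})^\omega$. The double arrow space is a Rosenthal compactum,
and this class is closed under countable products and closed subspaces. So
(1) applies.
\end{proofof}

For part (3), we force a second time to add a free sequence. The next lemma
is a form of the method behind Balogh's solution of the Moore--Mr\'owka
problem \cite{BAL,BDFN}, using Todor\v cevi\'c's side conditions (see
\cite{TO1}). We give a proof in order to have the exact statement needed.

\begin{lemma}
\label{lemma-free}
Let $Z$ be countably compact. For $x\in Z$, let $U_x\subseteq W_x$ be open
neighborhoods of $x$, and assume that $Z$ is not covered by finitely many
$W_x$. Then some proper poset forces that there are points $x_\alpha\in Z$
and finite sets $a_\alpha\subseteq Z$, for $\alpha<\omega_1$, with
\[
x_\beta\in\bigcup_{y\in a_\alpha}U_y\ \text{ for }\beta\le\alpha\ ,\qquad
x_\beta\notin\bigcup_{y\in a_\alpha}W_y\ \text{ for }\beta>\alpha\ \ .
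\]
\end{lemma}
\begin{proof}
For $B\subseteq Z$, let $B^\bullet$ be the union of the closures of the
countable subsets of $B$. Call $B$ \emph{$\omega$--closed} iff
$B=B^\bullet$; each $B^\bullet$ is $\omega$--closed. Extend
$\{Z\setminus W_x:x\in Z\}$ to a maximal family $\FF$ of $\omega$--closed
sets with the finite intersection property. Then $\FF$ is closed under
finite intersections. Call $B$ \emph{positive} iff it meets every member of
$\FF$; in that case $B^\bullet\in\FF$.

Fix a large regular $\theta$. A \emph{model} is a countable
$N\prec H(\theta)$ containing $Z$, its topology, $\FF$, and the function
$x\mapsto W_x$. Let
\[
\Tr(N)=\bigcap\{\overline{B\cap N}:B\in\FF\cap N\}\ \ .
\]
This is non-empty by elementarity and countable compactness, and it is a
subset of each $B\in\FF\cap N$. For any $B\subseteq Z$ with $B\in N$:
\begin{itemizz}
\item[a.] If $B$ meets $\Tr(N)$, then $B$ is positive.
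\item[b.] If $B$ is positive, then $\Tr(N)\subseteq\overline{B\cap N}$.
\end{itemizz}
For (a), a non-positive $B$ would miss some member of $\FF\cap N$. For (b),
$B^\bullet\in\FF\cap N$, and $B^\bullet\cap N\subseteq\overline{B\cap N}$ by
elementarity.

Consider the pairs $(N,x)$ with $N$ a model and $x\in\Tr(N)$, and put
$(N,x)<(N',x')$ iff $(N,x)\in N'$. Let $\QQQ$ be the set of finite chains of
such pairs. The \emph{points} of $p\in\QQQ$ are the second coordinates of
its pairs. For a point $x$ of $p$, let
\[
O_p(x)=\bigcap\{U_y:y\text{ is a point of $p$ and }x\in U_y\}\ \ .
\]
Put $q\le p$ iff $q\supseteq p$ and $x'\in O_p(x)$ whenever $(N',x')\in q$
and $(N,x)$ is the least pair of $p$ with $(N',x')\le(N,x)$. In this
situation $O_q(x')\subseteq O_p(x)$, so $\le$ is transitive. Any condition
is extended by adding a pair at the top.

To prove properness, let $N^*$ be a countable elementary submodel of a much
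larger $H(\chi)$ containing all of the above, and fix $p\in\QQQ\cap N^*$.
Let $N=N^*\cap H(\theta)$, choose $x\in\Tr(N)$, and let
$q=p\cup\{(N,x)\}$. Given a dense $D\in N^*$ and an $r\le q$ with $r\in D$,
we must find an $s\in D\cap N^*$ compatible with $r$.

Let $r_0\in N$ be the part of $r$ below $(N,x)$, and list the remaining
pairs as $(N,x)=(N_1,y_1)<\cdots<(N_k,y_k)$. Let $T_k$ be the set of
$(z_1,\ldots,z_k)\in Z^k$ such that some $s\in D$ consists of $r_0$ followed
by $k$ pairs with points $z_1,\ldots,z_k$, in this order. For $i<k$, let
\[
T_i=\big\{\vec z\in Z^i:\{z:(\vec z,z)\in T_{i+1}\}\text{ is positive}\big\}
\ \ .
\]
All the $T_i$ lie in $N$. By downward induction, $(y_1,\ldots,y_i)\in T_i$:
the set $\{z:(y_1,\ldots,y_i,z)\in T_{i+1}\}$ belongs to $N_{i+1}$ and
contains $y_{i+1}$, so it is positive by (a). Thus the empty sequence is in
$T_0$. Now use (b) $k$ times to choose $z_1,\ldots,z_k\in N\cap O_r(x)$ with
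$(z_1,\ldots,z_i)\in T_i$ for each $i$. By elementarity, the fact that
$(z_1,\ldots,z_k)\in T_k$ has a witness $s\in D\cap N^*$. All the pairs of
$s$ are below $(N,x)$, and $s\cup r$ extends both $s$ and $r$.

The union of a generic filter is a chain on which $N\cap\omega_1$ is
strictly increasing and unbounded in $\omega_1$. List it in order as
$(N_\alpha,x_\alpha)$, for $\alpha<\omega_1$. Given $\alpha$, choose a
condition $p$ in the filter containing $(N_\alpha,x_\alpha)$, and let
$a_\alpha=\{x_\gamma:\gamma\le\alpha\ \&\ (N_\gamma,x_\gamma)\in p\}$. If
$\beta\le\alpha$, then $x_\beta\in O_p(y)\subseteq U_y$ for some
$y\in a_\alpha$, by the definition of the order. If $\beta>\alpha$ and
$y\in a_\alpha$, then $Z\setminus W_y\in\FF\cap N_\beta$, so
$x_\beta\notin W_y$.
\end{proof}

\begin{proofof}{Theorem \ref{thm-more}(3)}
Again it is enough to rule out a bumping family $\KK$ in $X$. Let $G$ be
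$\KK$--generic. In $V[G]$, choose for each $x\in X$ an $F\in G$ with
$x\notin F$, and let $W_x=X\setminus F$. Choose also an open neighborhood
$U_x\in V$ of $x$ with $\overline{U_x}\subseteq W_x$. By Lemma
\ref{lemma-proper}, we may apply Lemma \ref{lemma-free} to $X$ in $V[G]$,
obtaining a proper poset $\QQQ$.

Thus $\KK*\dot\QQQ$ is proper, and it forces that there are triples
$(x_\alpha,C_\alpha,O_\alpha)$, for $\alpha<\omega_1$, each lying in $V$,
such that $C_\alpha$ is closed, $O_\alpha$ is open,
$C_\alpha\subseteq O_\alpha\subseteq X$, and
\[
x_\beta\in C_\alpha\ \text{ for }\beta\le\alpha\ ,\qquad
x_\beta\in X\setminus O_\alpha\ \text{ for }\beta>\alpha\ \ .
\]
Indeed, take $C_\alpha=\bigcup_{y\in a_\alpha}\overline{U_y}$ and
$O_\alpha=\bigcup_{y\in a_\alpha}W_y$. Applying PFA to the $\aleph_1$ dense
sets which decide the triples, we get such a sequence in $V$. By
compactness, there is a point $z$ in the closure of
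$\{x_\beta:\beta>\alpha\}$ for every $\alpha$, and $z$ lies in no
$O_\alpha$. By countable tightness, $z$ is in the closure of
$\{x_\beta:\beta\le\alpha\}$ for some $\alpha$. But then
$z\in C_\alpha\subseteq O_\alpha$, a contradiction.
\end{proofof}

By Theorem \ref{thm-bump}, this proof also shows that under PFA, a
countably tight compactum with no Cantor subset is totally disconnected.
For hereditarily Lindel\"of compacta, this is \cite[Theorem 1.1]{HK2}.

\section{Remarks and Questions}
\label{sec-rem}
Section 8 of \cite{KU2} asks whether $(I_S)^n$, and in particular
$(I_S)^4$, has the CSWP when $S$ meets every Cantor subset of $I$. It does.
Such an $I_S$ has no Cantor subset (see \cite[\S4]{KU1}). Then $(I_S)^n$ has
none either, since a Cantor subset would have an uncountable compact
metrizable projection on some coordinate. So Corollary \ref{cor-countable}
applies.

Let $\kappa_0$ be the least $\kappa$ for which the conclusion of Theorem
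\ref{thm-main} fails. We have shown that
\[
\covM\le\kappa_0\le\cccc\ \ ,
\]
so our bound is exact whenever $\covM=\cccc$. It is exact in the random real
model too:

\begin{example}
\label{ex-random}
If $\aleph_2$ random reals are added to a model $V$ of CH, then in the
extension, $\kappa_0=\covM=\aleph_1<\cccc$.
\end{example}
\begin{proof}
In the extension, let $X$ be the Stone space of ${\mathcal P}(\omega)\cap V$.
It has weight $\aleph_1$, so it embeds in $2^{\omega_1}$. Dow and Fremlin
\cite{DF} show that the compactum determined in a random extension by a
compact F-space of $V$ has no non-trivial convergent sequences (see also
\cite[\S5]{HK3}). Applied to $\beta\NNN$, this shows that $X$ has no Cantor
subset. Since ${\mathcal P}(\omega)\cap V$ contains an uncountable
independent family, $X$ is large, so it fails the CSWP by Theorem
\ref{thm-large}.
\end{proof}

We have not determined $\kappa_0$ in every model of set theory.

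\begin{question}
Is $\covM<\kappa_0$ consistent?
\end{question}

Two general problems from \cite{KU2} also remain: whether the CSWP is a
local property, and whether it is preserved by finite products. Corollary
\ref{cor-local} settles the first for totally disconnected spaces. In view
of Theorem \ref{thm-remov}, the corresponding case of the second is:

\begin{question}
Is the product of two removable spaces removable?
\end{question}

\end{document}
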